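\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theo}[equation]{Theorem}
\newtheorem*{theor}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\lr}[1]{\langle #1\rangle}

\title{On the Markov traces of the cubic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that the Markov traces on the tower of generic cubic Hecke algebras form a space of dimension $3$, spanned by three specializations of the Homfly polynomial. When only the ratios of the three eigenvalues are generic, further traces exist exactly at the parameters of the Kauffman and Links--Gould polynomials. Away from these, the oriented cubic skein module of every oriented $3$-manifold is the direct sum of three Homfly skein modules.

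\bigskip

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$ and let $a,b,c\in k^\times$. The cubic Hecke algebra $H_n$ is the quotient of the group algebra of the braid group $B_n=\lr{s_1,\dots,s_{n-1}}$ by the relations
$$(s_i-a)(s_i-b)(s_i-c)=0.$$
A \emph{Markov trace} is a family of linear forms $t_n:H_n\to k$, $n\geq1$, such that $t_n(gh)=t_n(hg)$ and $t_{n+1}(gs_n^{\pm1})=t_n(g)$ for $g,h\in H_n$. It amounts to an invariant of oriented links which satisfies the above cubic skein relation.

Three kinds of examples are classical. Each pair of eigenvalues defines a quadratic quotient of $H_n$, whose Ocneanu trace \cite{JONES} is a specialization of the Homfly polynomial. When $b=\pm ac$ one also has the Kauffman polynomial \cite{BW}, and when $b=\pm1$ the Links--Gould polynomial (see \cite{MWLG}). Funar \cite{FUNAR}, and then Bellingeri and Funar \cite{BF}, set out to find new link invariants among the Markov traces of $H_n$. The obstacle is the size of $H_n$. When $a,b,c$ are the cube roots of $1$ it is the group algebra of $\Gamma_n=B_n/\lr{\!\lr{s_1^3}\!}$, which is infinite for $n\geq6$ \cite{COX}, and the cubic relation alone gives no procedure for simplifying a link.

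For this reason, earlier classifications concern smaller quotients of $H_n$. Cabanes and Marin \cite{CM} showed that Funar's quotient collapses over fields of characteristic other than $2$, and that its Markov traces modulo $4$ all come from three ordinary Hecke algebras. Orevkov \cite{OREVKOV} gave an algorithm for the universal trace on the Bellingeri--Funar quotient. Marin and Wagner classified the traces on the Birman--Wenzl--Murakami algebras \cite{MWBMW} and on a quotient attached to the Links--Gould polynomial \cite{MWLG}, and Marin \cite{MAXIMAL} studied a larger quotient covering both. For $H_n$ itself, it does not seem to have been known whether the space of Markov traces is finite dimensional for any value of $(a,b,c)$.

\subsection{Statement of the main results}

We prove the following (see theorem \ref{main}).

\begin{theor}
If $a,b,c$ are multiplicatively independent, for instance if they are indeterminates, then the three Homfly traces form a basis of the space of Markov traces on $(H_n)_{n\geq1}$.
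\end{theor}

Up to isomorphism $H_n$ depends only on the ratios $a:b:c$. Rescaling the three eigenvalues amounts to changing the Markov parameters of the traces (see section \ref{compar}). To cover all these parameters we assume, throughout the paper, only that
\begin{equation}\label{G}
a/b \text{ and } c/b \text{ are multiplicatively independent.}\tag{G}
\end{equation}

\begin{theor}
Up to a permutation of $a,b,c$, exactly one of the following holds.
\begin{enumerate}
\item No eigenvalue is $\pm1$, or $\pm$ the product of the other two. The three Homfly traces form a basis of the space of Markov traces.
\item $b=\pm ac$. The three Homfly traces and the Kauffman trace form a basis.
\item $b=\pm1$. The Links--Gould trace is not a linear combination of Homfly traces.
\end{enumerate}
\end{theor}

So the Kauffman and Links--Gould polynomials account for all the parameters at which the Homfly traces do not suffice. In case (3) we do not determine the whole space of traces.

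The proof is local. For an oriented $3$-manifold $M$, let $\Sk(M)$ be the $k$-vector space spanned by the isotopy classes of nonempty oriented links in $M$, modulo the cubic relation on two parallel strands. Let $\Sk_{x,x'}(M)$ be its quotient by the Homfly relation $(s-x)(s-x')=0$.

\begin{theor}
In case (1), the natural map $\Sk(M)\to\Sk_{a,b}(M)\oplus\Sk_{a,c}(M)\oplus\Sk_{b,c}(M)$ is an isomorphism for every $M$.
\end{theor}

We never reduce an arbitrary link. The starting point is that the full twist commutes with every tangle and separates the irreducible representations of $H_n$ for $n\leq4$. We deduce that, for a multiplicative invariant, all tangles on at most three strands are combinations of braids (lemmas \ref{scalar} and \ref{present}). Taking determinants in relations between twists then gives multiplicative relations between $a,b,c$, and these are in general incompatible with \eqref{G}.

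This use of determinants is the idea of Anderson--Moore \cite{AM} and Vafa \cite{VAFA}. Central characters of braid groups play a similar role in the reconstruction theorems of Tuba--Wenzl \cite{TW} and Martirosyan--Wenzl \cite{MARW}, where the fusion rules are given in advance. To pass from multiplicative invariants to all Markov traces we use the modified traces of \cite{GPT,GKP}.

\subsection{Open problems}

\begin{enumerate}
\item What is the space of Markov traces when $b=\pm1$?
\item When \eqref{G} fails, for which parameters is this space finite dimensional? It is infinite dimensional when $b^2=ac$ and $a,b,c$ are otherwise generic, because of the products of two Homfly polynomials.
\item Does the method extend to Przytycki's unoriented cubic skein module (see \cite{FUND})?
\end{enumerate}

\subsection{Notations}

The letters $x,x',x''$ stand for $a,b,c$ in some order, and $\omega$ is a primitive cube root of $1$. The full twist of $B_n$ is $\theta_n$, and $\theta_\la$ is the scalar by which it acts on $\la\in\Irr H_n$. We write $\mu\subset\la$ when $\mu\in\Irr H_{n-1}$ occurs in the restriction of $\la$. The spectral projectors of $s_1$ and $s_2$ are $P_x$ and $P'_x$.

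For a field $F\supset k$ we let $\ell:F^\times\to F^\times\otimes_\Z\Q$ be the natural map, written additively, and call $\ell(z)$ the \emph{exponent} of $z$. We put $\alpha=\ell(a)$, $\beta=\ell(b)$, $\gamma=\ell(c)$ and $\Sigma=\alpha+\beta+\gamma$. Condition \eqref{G} has two consequences that we use constantly. Distinct monomials of the same degree in $a,b,c$ have distinct exponents, and any two linear relations between $\alpha,\beta,\gamma$ are proportional.

\section{Algebras}

For $n\leq5$ the algebra $H_n$ with indeterminate parameters is free of rank $|\Gamma_n|$ over $\Z[a^{\pm1},b^{\pm1},c^{\pm1}]$ \cite{BM,CUBIC5}. By Tits' deformation theorem \cite{GP}, its generic irreducible representations correspond to those of $\Gamma_n$, with the same branching rules.

\subsection{The algebras $H_n$, $n\leq4$}

We denote the characters of $H_2$ by $a,b,c$. The algebra $H_3$ is semisimple as soon as $(x-x')(x^2-xx'+x'^2)(xx'+x''^2)\neq0$ for all orderings \cite[\S2]{MWBMW}, hence under \eqref{G}. We label its irreducible representations by the determinant of $s_1$. They are $[x]$, $[xx']$ and $[abc]$, of dimensions $1,2,3$, and
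$$\theta_{[x]}=x^6,\qquad\theta_{[xx']}=-x^3x'^3,\qquad\theta_{[abc]}=(abc)^2.$$

\begin{lemma}\label{entries}
The products $P_yP'_z$ and $P'_zP_y$ are nonzero in $[xx']$ for all $y,z\in\{x,x'\}$, and in $[abc]$ for all $y\neq z$.
\end{lemma}
\begin{proof}
In $[xx']$, a vanishing product would give a common eigenvector for $s_1$ and $s_2$. In $[abc]$, the element $\Delta=s_1s_2s_1$ is not scalar but has scalar square, so it is a scalar plus a matrix $u\otimes w$ of rank one. Since $s_1$ and $\Delta$ act irreducibly, no coordinate of $u$ or $w$ vanishes in an eigenbasis of $s_1$. Thus $P_y\Delta P_z\neq0$ for $y\neq z$, and $P'_z=\Delta P_z\Delta^{-1}=\Delta^{-1}P_z\Delta$ gives the claim.
\end{proof}

The generic irreducible representations of $H_4$, again labelled by $\det s_1$, are as follows (see \cite{BM,MWLG} and \cite[\S2.1]{MAXIMAL}).
$$
\begin{array}{|l|c|l|l|}
\hline
\nu&\dim&\text{restriction to }H_3&\theta_\nu\\
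\hline
\lr{x}&1&[x]&x^{12}\\
\lr{xx'}&2&[xx']&x^6x'^6\\
\lr{abc}&3&[abc]&(abc)^4\\
\lr{x^2x'}&3&[x]+[xx']&x^8x'^4\\
\lr{x^3x'^2x''}&6&[x]+[xx']+[abc]&x^6x'^4x''^2\\
\lr{x^4x'^2x''^2}&8&[x]+[xx']+[xx'']+[abc]&x^6x'^3x''^3\\
\lr{a^3b^3c^3}_\pm&9&[ab]+[ac]+[bc]+[abc]&\omega^{\pm1}(abc)^4\\
\hline
\end{array}
$$

\begin{prop}\label{H4}
\begin{enumerate}
\item[(i)] Under \eqref{G}, $H_4$ is semisimple and its irreducible representations are given by the table. For each $n\leq4$, the scalars $\theta_\la$, $\la\in\Irr H_n$, are pairwise distinct.
\item[(ii)] In $\nu\neq\lr{a^4b^2c^2}$, the common $a$-eigenspace of $s_1$ and $s_3$ has dimension at most $1$. In $\nu=\lr{a^4b^2c^2}$, the $a$-eigenspace of $s_1$ is irreducible under $s_3$ and $\theta_3$.
\end{enumerate}
\end{prop}
\begin{proof}
Each generic $\nu$ specializes to an $H_4$-module with the listed restriction and full twist, and the $\theta_\nu$ are distinct by \eqref{G}. The $a$-eigenspace of $s_1$ is stable under $s_3$ and $Y=\theta_3\theta_2^{-1}$. The eigenvalues of $Y$ on the lines coming from $[a],[ab],[ac],[abc]$ are $a^4,-ab^3,-ac^3,b^2c^2$. From $(Ys_3)^2=\theta_4\theta_2^{-1}$ we get, on a stable subquotient of dimension $d$,
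\begin{equation}\label{brick}
(\det Y\det s_3)^2=(\theta_\nu a^{-2})^d.
\end{equation}
By \eqref{G} this determines the eigenvalues of $s_3$. Up to exchanging $b$ and $c$, the eigenspace has dimension at least $2$ only for
$$\lr{a^2b},\quad\lr{a^3b^2c},\quad\lr{b^3a^2c},\quad\lr{b^4a^2c^2},\quad\lr{a^3b^3c^3}_\pm,\quad\lr{a^4b^2c^2},$$
and we find $\det s_3=ab,\ abc,\ ab,\ bc,\ abc,\ a^2bc$ respectively.

In the last case $\theta_\nu a^{-2}=a^4b^3c^3$, so \eqref{brick} rules out a subquotient of dimension $1$. If there were two simple factors of dimension $2$, then $s_3$ would have eigenvalues $a,b$ on one of them. Two eigenvalues of $Y$ would then have product $\pm a^3b^2c^3$, which is false. This proves (ii), and shows that the $8$-dimensional modules are simple.

On any submodule of $\nu$ we have $\det\theta_4=(\det s_1)^{12}$, so the multiplicities of the eigenvalues of $s_1$ are proportional to those in $\nu$. This leaves only one possibility for a reducible module, namely that $[abc]$ is a subquotient of $\lr{a^3b^3c^3}_\pm$. Then \eqref{brick} with $d=1$ gives $x^2=\omega^{\pm1}a^2$ for an eigenvalue $x$ of $s_3$, against \eqref{G}. All the modules are therefore simple, and the squares of their dimensions add up to $648=\dim H_4$.
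\end{proof}

For $n\leq4$ we let $1_\la$ be the central idempotent of $\la\in\Irr H_n$, which is a polynomial in $\theta_n$, and we put $A_\la=1_\la H_n$.

\subsection{Induction to $H_{n+1}$}

\begin{prop}\label{induction}
Let $\la\in\Irr H_n$ with $n=2$ or $3$, or let $n=4$ and $\la=\lr b$. Then the algebra $1_\la H_{n+1}1_\la$ is generated by $A_\la$ and $1_\la\theta_{n+1}$.
\end{prop}
\begin{proof}
For $n\leq3$ this holds because the branching is multiplicity free and $\theta_{n+1}$ separates $\Irr H_{n+1}$.

Let $\la=\lr b$. The reflection group $\Gamma_5=G_{32}$ permutes transitively the $240$ vertices of the Witting polytope, with stabilizer $\Gamma_4$ \cite{COXPOL}. This stabilizer has $13$ orbits, of sizes $1$ (six times), $27$ (six times) and $72$. The center of $\Gamma_5$ is the group of sixth roots of $1$, generated by $\theta_5$ \cite[\S2.1]{CM}. It splits the permutation representation into six pieces $I_j$, $j\in\Z/6\Z$, of dimension $40$.

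These pieces contain the trivial representation and the adjoint one of dimension $15$ (for $j=0$), and the first three symmetric powers of the reflection representation and of its dual. All of these are irreducible \cite{ATLAS}. Since the commutant has dimension $13$, there are exactly $13$ constituents, pairwise non-isomorphic. The reflection $s_1$ fixes $12$ of the $40$ lines of vertices pointwise, rotates one, and permutes the other $27$ freely. The multiplicities of its eigenvalues $1,\omega,\omega^2$ on the constituents are thus
$$
\begin{array}{ll}
I_0:\ (1,0,0),\ (9,3,3),\ (12,6,6)\qquad&I_1:\ (3,1,0),\ (18,9,9)\\
I_2:\ (6,3,1),\ (15,6,9)&I_3:\ (11,6,3),\ (11,3,6),
\end{array}
$$
with the last two entries exchanged for $I_{-1}$ and $I_{-2}$. No two triples in the same $I_j$ are proportional.

Now let $(b,a,c)$ deform $(1,\omega,\omega^2)$. The idempotent $1_\la$ is defined over the local ring of our point in the parameter space, and over this ring $1_\la H_51_\la$ is free of rank $13$. The generic eigenvalues of $\theta_5$ on it are the $\zeta_\rho(\det\rho(s_1))^{20/\dim\rho}$, where $\rho$ runs through the $13$ constituents and $\zeta_\rho$ is a root of $1$. Suppose two of them agree at our point. By \eqref{G} the two triples are proportional, and the two $\zeta_\rho$ are equal. The two constituents then have the same central character on $\Gamma_5$, which is impossible. So $\theta_5$ has $13$ distinct eigenvalues on the $13$-dimensional algebra $1_\la H_51_\la$, and generates it.
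\end{proof}

\subsection{Reminder on quadratic operators}

We shall use the following standard fact about the Hecke algebra of the infinite dihedral group. An operator is called algebraic if it is annihilated by a nonzero polynomial.

\begin{lemma}\label{dihedral}
Let $P,Q$ be operators on a vector space over an algebraically closed field, each annihilated by a quadratic polynomial with nonzero roots. Let $d$ be the product of the four roots. Then $PQ+d(PQ)^{-1}$ commutes with $P$ and $Q$. If $PQ$ is algebraic, then $P$ and $Q$ generate a finite dimensional algebra, whose simple modules have dimension at most $2$.
\end{lemma}

Indeed, if $p$ and $q$ are the sums of the roots, then $PQ+d(PQ)^{-1}=PQ+QP-qP-pQ+pq$. This element is central, and the algebra is spanned by $1,P,Q,PQ$ over the polynomials in it.

\section{Tangles}

\subsection{The cubic skein category}

Let $\CC$ be the idempotent completion of the $k$-linear category of oriented unframed tangles, modulo the cubic relation. It is a ribbon category generated by an object $V$, and its twist $\theta$ satisfies $\theta_V=1$. We only use spaces of tangles with nonempty boundary. We write $V^n$ for $V^{\otimes n}$, and $\tau$ for the partial trace closing the last strand.

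The twist of $V^n$ is $\theta_n$, which is central in $\End(V^n)$ by naturality. For $n\leq4$ the $1_\la$ are therefore central in $\End(V^n)$, and
$$\End(V^n)=\bigoplus_{\la\in\Irr H_n}A_\la\otimes E_\la,$$
where $E_\la$ is the commutant of $A_\la$ in $1_\la\End(V^n)$. Let $V_\la$ be the image of a primitive idempotent of $A_\la$, with $V_\la=V$ for $n=1$. Then $\End(V_\la)=E_\la$, and $V_\mu\otimes V=\bigoplus_{\la\supset\mu}V_\la$ for $\mu\in\Irr H_n$, $n\leq3$.

Let $\RR=\End(V)$, a commutative algebra under connected sum.

\begin{lemma}\label{ring}
Inserting $r\in\RR$ in a strand of a nonempty tangle or link gives a result that does not depend on the strand. This makes $\CC$ and $\Sk(M)$ linear over $\RR$. Closure is an isomorphism $\RR\simeq\Sk(S^3)$, and the Markov traces are the linear forms on $\RR$.
\end{lemma}
\begin{proof}
The crossing $s_1$ is a polynomial in $\theta_2$, so it is central in $\End(V^2)$. Hence $r\otimes1=1\otimes r$, and any two strands can be made parallel in some ball. For the same reason the left and right partial traces agree on $\End(V^2)$, since they differ by conjugation by $s_1$. So cutting a link open gives an element of $\RR$ which does not depend on the cut, and this inverts closure. The last claim follows from the theorems of Alexander and Markov, as a link can be put in braid form without moving a given ball containing two parallel strands.
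\end{proof}

Let $\delta=\tau(1_{V^2})\in\RR$ and $\delta_{xx'}=(1+xx')/(x+x')$. Since $\tau(s_1^{\pm1})=1$, we have
\begin{equation}\label{weight}
\tau(P_x)=\frac{x(x'+x'')}{(x-x')(x-x'')}\,(\delta_{x'x''}-\delta).
\end{equation}
Note that $\delta_{xx'}=\delta_{xx''}$ if and only if $x^2=1$.

\subsection{Scalar endomorphisms}

For $\mu\subset\la$, the object $V_\la$ is a summand of $V_\mu\otimes V$. This gives an algebra morphism $\iota:E_\mu\to E_\la$, by restricting $Y\otimes1$ to $V_\la$, and a partial trace $\tau:E_\la\to E_\mu$. We put $w_\la=\tau(1_\la)\in E_\mu$, the choice of $\mu$ being understood.

\begin{lemma}\label{scalar}
Let $\la$ be as in proposition \ref{induction}. For every $X\in E_\la$ we have
$$\iota(\tau(X))=X\,\iota(w_\la).$$
\end{lemma}
\begin{proof}
Let $f$ be a primitive idempotent of $A_\mu$ and $e=1_\la f$. Let $g\in B_{n+1}$ be the braid for which $g(Y\otimes1)g^{-1}=1\otimes Y$ for all $Y\in\End(V^n)$. The element $X\otimes1$ commutes with $A_\la$ and with $\theta_{n+1}$, hence with $1_\la g1_\la$ by proposition \ref{induction}. Therefore
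$$1_\la(1\otimes Xe)1_\la=(1_\la g1_\la)\,Xe\,(1_\la g^{-1}1_\la)=X\,1_\la(1\otimes e)1_\la.$$
Closing the last strand gives $1_\la(1\otimes\tau(X)f)=X\,1_\la(1\otimes w_\la f)$ in $\End(V^n)$. For $Y\in E_\mu$ we have $1_\la(1\otimes Yf)=\iota(Y)e'$, where $e'\in A_\la$ is a conjugate of $e$ by a fixed braid. We can cancel the nonzero matrix $e'$ in $A_\la\otimes E_\la$.
\end{proof}

\subsection{Characters}

A \emph{character} is a $k$-algebra morphism $\chi:\RR\to F$ to an algebraically closed field. We put $\CC_\chi=\CC\otimes_\RR F$. Closure followed by $\chi$ is a trace $\tr$ on $\CC_\chi$, with $\tr(1_V)=1$. A morphism $f$ is \emph{negligible} if $\tr(fg)=0$ for all $g$. Negligible morphisms are stable under composition, tensor product and bending of strands, and we let $\bar\CC_\chi$ be the quotient by them.

We call $\la$ \emph{present} if $V_\la\neq0$ in $\bar\CC_\chi$, and \emph{absent} otherwise. If $\mu\subset\la$ is absent, so is $\la$.

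\begin{lemma}\label{present}
Let $\la$ be as in proposition \ref{induction}. If $\la$ is present, then $E_\la=F$ in $\CC_\chi$, and $w_\la\neq0$ for every $\mu\subset\la$.
\end{lemma}
\begin{proof}
By induction $E_\mu=F$. If $w_\la=0$, lemma \ref{scalar} gives $\tau(E_\la)=0$, so $\la$ is absent. Otherwise it shows that every $X\in E_\la$ is a scalar.
\end{proof}

If $x$ is absent, then $\chi$ satisfies the quadratic relation with roots $x',x''$. It is thus the corresponding specialization of the Homfly polynomial, which we denote by $\chi_x$. It has values in $k$, and $\chi_x(\delta)=\delta_{x'x''}$.

Let $\la\in\Irr H_n$ be present, with $n=2$ or $3$. For $\mu\in\Irr H_{n-1}$, bending a strand shows that $\Hom(V_\mu,V_\la\otimes V^*)$ and $\Hom(V_\la\otimes V^*,V_\mu)$ are lines if $\mu\subset\la$, and zero otherwise. In the first case their generators compose to $w_\la\neq0$. Hence
\begin{equation}\label{W}
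V_\la\otimes V^*=W_\la\oplus\bigoplus_{\mu\subset\la}V_\mu,
\end{equation}
where $W_\la$ has no nonzero morphism to or from any $V_\mu$, $\mu\in\Irr H_{n-1}$.

\subsection{Relations between twists}\label{twists}

The constructions below make sense in $\CC_\chi$ and in its quotients. For $\la\in\Irr H_n$, $n\leq3$, let
$$N_\la=\Hom(V_\la,V^{n+1}\otimes V^*)\simeq\Hom(V_\la\otimes V,V^{n+1})=\bigoplus_{\nu\supset\la}\nu\otimes E_\nu .$$
We write $N_V$ when $n=1$. Let $K$ be the twist of the last two factors $V\otimes V^*$. The operators $s_1,\dots,s_n,K$ on $N_\la$ satisfy the braid relations of type $B_{n+1}$. The twist of $V^{n+1}\otimes V^*$ is the product of $\theta_{n+1}$ and of $n+1$ conjugates of $K$, and by naturality it acts on $N_\la$ as the scalar $\theta_\la$. On any stable subquotient $N$ of finite dimension we thus have
\begin{equation}\label{det}
\det(\theta_{n+1})\,\det(K)^{n+1}=\theta_\la^{\dim N}.
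\end{equation}

Let $N_\la^0=\Hom(V_\la,V^n)\otimes\mathrm{coev}\subset N_\la$, on which $K=1$. Bending and braiding identify $N_V$ with $\End(V\otimes V^*)$. Under this identification $K$ acts by left multiplication, and $N_V^0$ is spanned by the cup-cap. So if a polynomial in $K$ maps $N_V$ into $N_V^0$, then it is a multiple of the cup-cap, and it maps every $N_\la$ into $N_\la^0$.

As $K$ commutes with $H_n$, the space $N_\la$ is the direct sum over $\la'\in\Irr H_n$ of $\dim\la'$ copies of
$$S(\la,\la')=\Hom(V_\la,V_{\la'}\otimes V\otimes V^*),$$
and $N_\la^0$ lies in the copies of $S(\la,\la)$. On $V_{\la'}\otimes V\otimes V^*$, let $J$ be the twist of the first two factors. Let $Z$ be the twist of the first and third, brought together by the appropriate crossing. The lantern relation reads $JZK=\theta_{\la'}\,\theta$, where $\theta$ is the twist of the whole object. Hence
\begin{equation}\label{lantern}
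JZK=\theta_\la\theta_{\la'}\quad\text{on }S(\la,\la').
\end{equation}
We have two descriptions of this space:
$$S(\la,\la')\simeq\bigoplus_{\nu\supset\la,\la'}E_\nu,\qquad S(\la,\la')\simeq\Hom(V_\la\otimes V^*,V_{\la'}\otimes V^*).$$
In the first one $J$ acts on $E_\nu$ by $\theta_\nu$. In the second one $Z$ is composition with the twist. If $\la$ and $\la'$ are present, \eqref{W} splits $S(\la,\la')$ into $\Hom(W_\la,W_{\la'})$ and one line for each $\mu\subset\la,\la'$, on which $Z=\theta_\mu$.

\section{Multiplicative traces}

In this section $\chi$ is a character for which $a,b,c$ are all present, and we work in $\bar\CC_\chi$. Then $N_V\simeq\End(V^2)$ has dimension $3$, already in $\CC_\chi$. Let $y_1,y_2$ be the eigenvalues of $K$ on $N_V/N_V^0$. By \eqref{det},
\begin{equation}\label{yy}
(abc\,y_1y_2)^2=1.
\end{equation}
By section \ref{twists}, $(K-y_1)(K-y_2)$ maps $N_\la$ into $N_\la^0$. In particular it vanishes on $S(\la,\la')$ for $\la\neq\la'$.

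\subsection{Conditions for $n=3$}

\begin{lemma}\label{small}
The space $S(x,x')$ has dimension $1$ or $2$.
\begin{enumerate}
\item[(i)] If it has dimension $1$, then $K$ acts on it by $x''^{-2}$ if $[abc]$ is present, and by $-1/(xx')$ otherwise.
\item[(ii)] If it has dimension $2$, the eigenvalues of $K$ on it are $y_1,y_2$.
\item[(iii)] If $[x]$, $[xx']$ and $[abc]$ are present, then $N_V$ embeds $K$-equivariantly in $S(x,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By lemma \ref{present}, the dimension is the number of present representations among $[xx']$ and $[abc]$. The space contains the line attached to $V$, on which $Z=1$. So (i) follows from \eqref{lantern}.

For $z\in\{a,b,c\}$, consider the map $N_V\to S(x,z)$ given by $X\mapsto P_z(1\otimes X)P_x$ for $X\in\End(V^2)$. It commutes with $K$, since it does not involve the two endpoints twisted by $K$. We apply lemma \ref{entries}.

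For $z=x'$, the image of $P_x$ is nonzero in $[xx']$, while that of $P_{x''}$ is zero in $[xx']$ and nonzero in $[abc]$. The map is thus onto in case (ii). It kills $N_V^0$, which is spanned by the identity of $V^2$, and (ii) follows.

For $z=x$, the components in $[x],[xx'],[abc]$ of the images of $P_x,P_{x'},P_{x''}$ form a triangular matrix with nonzero diagonal. This proves (iii).
\end{proof}

\begin{prop}\label{three}
Up to a permutation of $a,b,c$, one of the following holds.
\begin{enumerate}
\item[(K)] $b=\pm ac$ and $\{y_1,y_2\}=\{a^{-2},c^{-2}\}$. Moreover $[ab],[bc]$ are absent and $[ac],[abc]$ are present.
\item[(L)] $b=\pm1$.
\item[(E)] $b^7=\pm a^3c^3$, $y_1=b^{-2}$ and $y_2=\pm b/(ac)$. Moreover $[ac]$ is absent and $[b],[ab],[bc],[abc]$ are present.
\end{enumerate}
\end{prop}
\begin{proof}
If $[abc]$ were absent, the three distinct numbers $-1/(xx')$ would all lie in $\{y_1,y_2\}$. So $[abc]$ is present. If $[xx']$ is absent, then $x''^{-2}\in\{y_1,y_2\}$, so at most two of the $[xx']$ are absent. If two are, \eqref{yy} gives case (K).

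Suppose that none is absent. By \eqref{yy} we can write $\ell(y_1),\ell(y_2)=-\Sigma/2\pm w$. Let $\xi=\ell(x)$. The space $N_x$ has dimension $8$ or $7$, according as $[x]$ is present or not. The operator $K$ has the eigenvalue $1$ on the line $N_x^0$, and its other eigenvalues lie in $\{y_1,y_2\}$. In the two cases, \eqref{det} reads
$$12\xi+12\Sigma-\tfrac{21}2\Sigma+3mw=16\xi,\qquad 6\xi+12\Sigma-9\Sigma+3mw=14\xi,$$
for some $m\in\Z$. Either way $8\xi-3\Sigma\in\Q w$. This holds for $\xi=\alpha,\beta,\gamma$, so $\alpha-\beta$ and $\gamma-\beta$ lie in $\Q w$, against \eqref{G}.

Suppose finally that only $[ac]$ is absent. Then $y_1=b^{-2}$ and $y_2=\epsilon b/(ac)$ with $\epsilon=\pm1$. The space $S([ab],[bc])$ contains the line attached to $\mu=b$. So some $\nu\in\Irr H_4$ containing $[ab]$ and $[bc]$ is present. It cannot contain $[ac]$, so it is $\lr{b^4a^2c^2}$, and therefore $[b]$ is present.

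Thus $N_b=S(b,a)\oplus S(b,c)\oplus S(b,b)$ has dimension $2+2+4$. By lemma \ref{small}, $\det K=(y_1y_2)^3y$ on $N_b$, for some $y\in\{y_1,y_2\}$. Equation \eqref{det} becomes
$$a^{12}b^{24}c^{12}(y_1y_2)^9y^3=b^{16},\qquad\text{that is,}\qquad y^3=\epsilon\,b\,(ac)^{-3}.$$
For $y=y_2$ this says $b^2=1$, and for $y=y_1$ it says $b^7=\epsilon a^3c^3$.
\end{proof}

\begin{remark}
Case (E) does occur when \eqref{G} fails. The $27$-dimensional representation of $E_6$ and the half-spin representations of $D_5$ give eigenvalues $(q^{-8},-q^{-9},q^{-13})$ and $(q^{-5},-q^{-6},q^{-9})$, which satisfy $b^7=-a^3c^3$. The next proposition shows that they do not belong to a family with generic ratios.
\end{remark}

\subsection{Conditions for $n=4$}

\begin{prop}\label{four}
Case (E) does not occur.
\end{prop}
\begin{proof}
Assume it does. As $7\beta=3(\alpha+\gamma)$, we can write
$$\alpha=7p+q,\qquad\beta=6p,\qquad\gamma=7p-q,$$
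where $p,q$ are linearly independent by \eqref{G}. The exponents of $y_1,y_2$ are $-12p$ and $-8p$. Exchanging $a$ and $c$ changes $q$ into $-q$.

The representations of $H_4$ containing $[b]$ are
$$\nu_1=\lr b,\qquad\nu_3=\lr{b^2a},\qquad\nu_6=\lr{b^3a^2c},\qquad\nu_8=\lr{b^4a^2c^2},$$
and the images $\nu_3',\nu_6'$ of $\nu_3,\nu_6$ under this exchange. We let $n_i=\dim E_{\nu_i}$ and $n'_i=\dim E_{\nu'_i}$. By lemma \ref{present} we have $n_1\leq1$. We shall prove that the other five dimensions equal $1$, and then contradict \eqref{det}.

\smallskip
\emph{The twist of $W_a$.} Taking determinants in \eqref{lantern} on $S(a,b)$, and using lemma \ref{small}(ii), we find that the twist acts on the line $\Hom(W_a,W_b)$ with exponent $-\gamma$. So it has an eigenvalue of exponent $-\gamma$ on $W_a$. Since $[ac]$ is absent, $\End(W_a)$ has dimension $1$ or $2$. In the second case $[a]$ is present. Then \eqref{lantern} on $S(a,a)$ and lemma \ref{small}(iii) show that the other eigenvalue has exponent $2\alpha-4\beta$. In both cases, the twist of $W_a$ satisfies a quadratic equation whose roots have exponents $-7p+q$ and $-10p+2q$.

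\smallskip
\emph{The twist of $W_{[ab]}$.} By \eqref{W}, the object $V_a\otimes V\otimes V^*$ is the direct sum of some $V_x$ and of
$$T=W_{[a]}\oplus W_{[ab]}\oplus W_{[abc]},$$
where $W_{[a]}=0$ if $[a]$ is absent. Every endomorphism preserves $T$, and those which factor through $V^2$ vanish on it. Hence $K$ is quadratic on $T$, with roots $y_1,y_2$, and $Z$ is quadratic on $T$, with the two roots just found. Moreover $ZK=a^2\theta J^{-1}$, where $\theta$ is central and $J=\theta_\la$ on $W_\la$.

We first check that $\theta$ is algebraic on $T$. The element $ZK+d(ZK)^{-1}$ of lemma \ref{dihedral} commutes with $K$. It acts on $W_\la$ as a Laurent polynomial $t_\la(\theta)$, and these polynomials are distinct. Let $f$ be the product of their differences. Then $f(\theta)K$ commutes with $J$. On $f(\theta)\End(T)$ the algebraic operators $J,Z,K$ therefore commute, so $\theta$ is algebraic there, and hence on $T$.

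So $Z,K,\theta$ generate a finite dimensional algebra, whose simple modules have dimension at most $2$. The eigenvalues of $\theta$ on $W_{[ab]}$ occur in simple modules on which $J$ has the eigenvalue $\theta_{[ab]}$. We compute them from $JZK=a^2\theta$. In dimension $1$ there are two choices for $Z$ and two for $K$. In dimension $2$ none of $J,Z,K$ is scalar, and the second eigenvalue of $J$ is $\theta_{[abc]}$ or $\theta_{[a]}$. The resulting exponents are
\begin{equation}\label{list}
6p+2q,\quad10p+2q,\quad3p+3q,\quad7p+3q;\qquad7p+q,\quad8p+4q.
\end{equation}

All of them have a positive coefficient of $q$. By symmetry this coefficient is negative for $W_{[bc]}$. Hence $\Hom(W_{[ab]},W_{[bc]})=0$, and $S([ab],[bc])=E_{\nu_8}$ is a line. Thus $n_8=1$.

\smallskip
\emph{The space $S=S([b],[ab])=E_{\nu_3}\oplus E_{\nu_6}\oplus E_{\nu_8}$.} Divide $J$ by $\theta_{[b]}\theta_{[ab]}$, so that $JZK=1$. The exponents of $J$ on the three summands are then
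$$p+q,\qquad3p-q,\qquad3p-3q.$$
The operator $K$ is quadratic on $S$. The operator $Z$ is algebraic, with exponent $12p$ on a line and exponents in \eqref{list} on a complement.

We claim that $S'=E_{\nu_3}\oplus E_{\nu_6}$ contains no nonzero subspace stable under $J$ and $K$. Otherwise, by lemma \ref{dihedral}, it contains a simple one of dimension at most $2$. In dimension $1$, the coefficients of $q$ force $\ell(J)=3p-q$ and $\ell(Z)=7p+q$. Then $\ell(K)=-10p$, which is false. In dimension $2$, the operator $J$ has both eigenvalues. So the coefficients of $q$ in the two exponents of $Z$ add up to $0$, which is also false. This proves the claim.

It follows that $S$ has finite dimension. Indeed, let $\tilde J$ be obtained from $J$ by replacing its eigenvalue on the line $E_{\nu_8}$ with its eigenvalue on $E_{\nu_6}$. Then $\tilde J$ is quadratic, and $\tilde JK$ is algebraic because it differs from $JK$ by an operator of rank $1$. So $\tilde J$ and $K$ generate a finite dimensional algebra $\mathcal A$. The subspace $\{z\in S\mid\mathcal Az\subset S'\}$ has finite codimension, and it is zero by the claim.

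The claim also shows that the two eigenspaces of $K$ meet $E_{\nu_6}$ trivially. Each of them has dimension at most $n_3+1$, and so $n_6\leq n_3+1$.

We now take the determinant of $JZK=1$. Let $m_1,\dots,m_{n_3+n_6}\geq1$ be the nonzero coefficients of $q$ in the exponents of $Z$. The coefficient of $q$ gives
$$2n_3+\sum_i(m_i-1)=3.$$
Since $\ell(\det K)\in4\Z p$, the coefficient of $p$ in $\ell(\det J\det Z)$ is divisible by $4$. If $n_3=0$, then $n_6=1$ and $m_1=4$, and this coefficient is $3+3+12+8=26$, a contradiction. So $n_3=1$, one $m_i$ equals $2$, and the others equal $1$. The coefficient is then $22+10n_6$ or $26+10n_6$, so $n_6$ is odd. As $n_6\leq2$, we get $n_6=1$. By symmetry $n_3'=n_6'=1$.

\smallskip
\emph{Conclusion.} Equation \eqref{det} on $N_{[b]}$ reads
$$\sum_{\nu\supset[b]}\dim\nu\cdot\dim E_\nu\cdot\ell(\theta_\nu/b^6)=-4\,\ell(\det K).$$
The right-hand side lies in $16\Z p$. The left-hand side is
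$$(36n_1+2\cdot3\cdot40+2\cdot6\cdot42+8\cdot42)\,p=(36n_1+1080)\,p.$$
Neither $1080$ nor $1116$ is divisible by $16$.
\end{proof}

\section{Rigidity}

The previous section controls the prime ideals of $\RR$. To exclude nilpotent elements, we show that certain absent objects vanish in $\CC_\chi$ itself.

\subsection{The Homfly characters}

\begin{lemma}\label{ambi}
The left and right partial traces $\End(V_a\otimes V_a)\to E_a$ coincide. The algebra $E_a$ is commutative.
\end{lemma}
\begin{proof}
Let $\sigma$ be the braiding of $V_a\otimes V_a$, which comes from $H_4$. As the twist of $V_a$ is a scalar, the left partial trace of $f$ is the right partial trace of $\sigma f\sigma^{-1}$. We can assume $f=MX$, with $M\in A_\nu$ and $X\in E_\nu$. If $\nu\neq\lr{a^4b^2c^2}$, then $f$ commutes with $\sigma$ by proposition \ref{H4}(ii).

For $\nu=\lr{a^4b^2c^2}$, consider the map $M\mapsto\tau(\tau(MX))$ on the matrix algebra $P_aA_\nu P_a$. It is invariant under conjugation by $s_3$, which acts on the two closed strands. It is also invariant under conjugation by $\theta_3$, which is central in $\End(V^3)$. These two elements generate $P_aA_\nu P_a$, by proposition \ref{H4}(ii). So the map vanishes on commutators, and takes the same value on $M$ and $\sigma M\sigma^{-1}$.

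Finally, for $X,Y\in E_a$, the two partial traces of $(X\otimes Y)\sigma$ are $a^2XY$ and $a^2YX$.
\end{proof}

\begin{prop}\label{homfly}
If $b^2\neq1$ and $c^2\neq1$, then $V_a=0$ in $\CC_{\chi_a}$.
\end{prop}
\begin{proof}
We work in $\CC_{\chi_a}$. By \eqref{weight}, $b$ and $c$ are present. Let $y$ be the eigenvalue of $K$ on $N_V/N_V^0$ in $\bar\CC_{\chi_a}$. By \eqref{det}, $\ell(y)=-\beta-\gamma$. The space $S(b,c)$ is nonzero in $\bar\CC_{\chi_a}$ and $[abc]$ is absent, so $[bc]$ is present. If $[b]$ is absent, then $N_b$ has dimension $2$ in $\bar\CC_{\chi_a}$, and \eqref{det} gives
\begin{equation}\label{jones}
\beta-3\gamma=0.
\end{equation}

Assume that $V_a\neq0$. By lemma \ref{ambi} there is a $k$-algebra morphism $\psi:E_a\to F$ to an algebraically closed field. Let $\JJ$ be the ideal spanned by the morphisms factoring through some $V_a\otimes U$. Its elements are negligible. So $\JJ\cap E_\la=0$ for every present $\la$ with $n=2$ or $3$, by lemma \ref{present}.

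For $f\in\JJ(U,U')$ and $g\in\JJ(U',U)$, define $\lr{f,g}\in F$ as follows. Close up $fg$, cut the diagram open along a strand labelled $V_a$, and apply $\psi$. By lemma \ref{ambi} the result does not depend on the strand. Cutting inside $f$ shows that it depends only on the morphism $g$, and conversely. This is the modified trace of \cite{GPT,GKP}.

Let $\bar\JJ$ be the quotient of $\JJ\otimes_kF$ by the radical of this pairing. The radical is stable under composition, tensor product and bending, so \eqref{det} and \eqref{lantern} hold in $\bar\JJ$. Each $Y\in E_a$ is congruent to $\psi(Y)$. For $\la\in\Irr H_3$ containing $a$, lemma \ref{scalar} becomes $\psi(\tau(X))1_\la=\psi(w_\la)X$. As in lemma \ref{present}, it follows that the image $\bar E_\la$ of $E_\la$ in $\bar\JJ$ has dimension at most $1$.

The part of $N_V$ lying in $\JJ$ is $E_a$, and its image in $\bar\JJ$ is a line. By \eqref{det}, $K$ acts on this line by a scalar $y'$ with $\ell(y')=-\alpha$. Now $K-y$ is a multiple of the cup-cap plus an element of $\JJ$. So $(K-y')(K-y)$ is a multiple of the cup-cap plus an element of the radical.

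Suppose that $[b]$ is present, and let $N$ be the image of $\JJ\cap N_b$ in $\bar\JJ$. Then
$$N=[ab]\otimes\bar E_{[ab]}\ \oplus\ [abc]\otimes\bar E_{[abc]}.$$
Since $\JJ\cap N_b^0=0$, we have $(K-y)(K-y')=0$ on $N$. Also $N\neq0$. Indeed, the composite $V_b\otimes V^*\to V\to V_a\otimes V^*$ is an element of $S(b,a)$ with $Z=1$, and its pairing with the composite in the other direction is $w_b\neq0$.

Let $m$ be the multiplicity of $y$ on $N$. Equation \eqref{det} gives a relation $r_1\alpha+r_2\beta+r_3\gamma=0$, listed below together with \eqref{jones}.
$$
\begin{array}{|l|l|c|}
\hline
\text{case}&(r_1,r_2,r_3)&(r_1+r_2,\ r_1+r_3)\\
\hline
[b]\text{ absent}&(0,1,-3)&(1,-3)\\
N=[ab]+[abc]&(-3,2,6)+3m(1,-1,-1)&(-1,3)\\
N=[ab]&(0,2,0)+3m(1,-1,-1)&(2,0)\\
N=[abc]&(-3,0,6)+3m(1,-1,-1)&(-3,3)\\
\hline
\end{array}
$$
Exchanging $b$ and $c$ gives a second relation, for which the two entries of the last column are exchanged. By \eqref{G} the two relations are proportional. This is possible only if both come from the last row, so that $\bar E_{[ab]}=\bar E_{[ac]}=0$.

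Then $S(b,a)$ and $S(c,a)$ are lines in $\bar\JJ$, with $Z=1$ and $J=(abc)^2$. By \eqref{lantern}, $K$ acts on them by $c^{-2}$ and $b^{-2}$. So $\{y,y'\}=\{b^{-2},c^{-2}\}$. As $\ell(y)=-\beta-\gamma$, this gives $\beta=\gamma$, against \eqref{G}.
\end{proof}

\subsection{The Kauffman character}

\begin{prop}\label{kauffman}
If $\chi$ is in case (K), then $V_{[ab]}=V_{[bc]}=V_{[b]}=0$ in $\CC_\chi$.
\end{prop}
\begin{proof}
Here $\beta=\alpha+\gamma$, and $\alpha,\gamma$ are linearly independent. The exponents of $y_1,y_2$ are $-2\alpha$ and $-2\gamma$, so $3\ell(\det K)\in6\Z\alpha+6\Z\gamma$ on $N_a$ and $N_b$ in $\bar\CC_\chi$. If $[a]$ were absent, \eqref{det} on $N_a$ would give $3\ell(\det K)=-8\alpha-18\gamma$. If $[b]$ were present, \eqref{det} on $N_b$ would give $3\ell(\det K)=-10\alpha-10\gamma$. So $[a]$ is present and $[b]$ is absent.

By lemma \ref{present}, the negligible part of $N_a$ in $\CC_\chi$ is then $[ab]\otimes E_{[ab]}$. It meets $N_a^0$ trivially, so $s_1$, $s_2$ and $K$ all satisfy quadratic equations on it. It is thus a module over an Iwahori--Hecke algebra of type $B_3$. If it is nonzero, it has a nonzero submodule of finite dimension. Dividing \eqref{det} by this dimension gives
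$$4\alpha+3\gamma=6t\alpha+6(1-t)\gamma$$
for some $t\in\Q$, which is impossible. So $V_{[ab]}=0$, and $V_{[bc]}=0$ by symmetry.

The negligible part of $N_b$ is now $[b]\otimes E_{[b]}$. The same argument applies to it, with $4\alpha+4\gamma$ on the left-hand side.
\end{proof}

\section{Markov traces}

\subsection{Classification}

Multiplying a link invariant by $(-1)^{m-1}$, where $m$ is the number of components, changes $(a,b,c)$ into $(-a,-b,-c)$. So we can replace $b=\pm ac$ by $b=-ac$, and $b=\pm1$ by $b=-1$. By \eqref{G}, at most one relation of these two kinds holds, up to sign, among all orderings of $a,b,c$.

When $b=-ac$, the Kauffman polynomial is a character $\chi_K$ with
$$\chi_K(\delta)=\delta_K=1+\delta_{ac}=\frac{(1+a)(1+c)}{a+c}.$$
The numerator of $\delta_K-\delta_{ab}$ is $(a^2-c)(1+ac)$, which is nonzero, and similarly for $\delta_{bc}$. So $a,b,c$ are present for $\chi_K$, by \eqref{weight}.

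\begin{lemma}\label{bmw}
Let $b=-ac$, and let $R$ be a commutative $\RR$-algebra in which $w_b$ is invertible. If $V_{[ab]},V_{[bc]},V_{[b]}$ vanish in $\CC\otimes_\RR R$, then the map $\RR\to R$ is $\chi_K$.
\end{lemma}
\begin{proof}
The quotient of $H_3$ by these three blocks is the Birman--Wenzl--Murakami algebra $BMW_3$, and $BMW_n$ is defined by relations on three strands (see \cite[\S3]{MWBMW}). So braids act through $BMW_n$. Now $BMW_{n+1}$ is spanned by $1,s_n,s_n^{-1}$ as a $BMW_n$-bimodule \cite{BW}. Hence the image of every link is a polynomial in $\delta$ which does not depend on $R$.

In $BMW_3$ we have $P_bP'_bP_b=\delta_K^{-2}P_b$. Closing two strands and dividing by $w_b$ gives $w_b=\delta_K^{-2}\delta$. On the other hand $w_b=(\delta-\delta_{ac})/\delta_K$ by \eqref{weight}. As $\delta_K-1=\delta_{ac}\neq0$, we get $\delta=\delta_K$.
\end{proof}

\begin{theo}\label{main}
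Assume \eqref{G}.
\begin{enumerate}
\item If no eigenvalue is $\pm1$ or $\pm$ the product of the other two, then $(\chi_a,\chi_b,\chi_c)$ is an isomorphism $\RR\simeq k^3$. Moreover $\Sk(M)\simeq\Sk_{b,c}(M)\oplus\Sk_{a,c}(M)\oplus\Sk_{a,b}(M)$ for every oriented $3$-manifold $M$.
\item If $b=\pm ac$, then $(\chi_a,\chi_b,\chi_c,\chi_K)$ is an isomorphism $\RR\simeq k^4$.
\item If $b=\pm1$, the Links--Gould trace is not in the span of $\chi_a,\chi_b,\chi_c$.
\end{enumerate}
\end{theo}
\begin{proof}
In cases (1) and (2) no eigenvalue is $\pm1$, and the listed characters take distinct values on $\delta$. Let $\chi$ be any character. If some $x$ is absent, then $\chi=\chi_x$. Otherwise $\chi$ is in case (K), by propositions \ref{three} and \ref{four}. We are then in case (2), and $\chi=\chi_K$ by proposition \ref{kauffman} and lemma \ref{bmw}.

Every prime ideal of $\RR$ is the kernel of a character. So $\RR$ is a finite product of local rings $R_\chi$, one for each listed $\chi$, and the maximal ideal of $R_\chi$ consists of nilpotent elements. An idempotent of $\CC\otimes_\RR R_\chi$ which vanishes in $\CC_\chi$ is a finite sum of morphisms with nilpotent coefficients. It is thus nilpotent, hence zero.

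By proposition \ref{homfly}, $P_x=0$ in $\CC\otimes_\RR R_{\chi_x}$. The Homfly relation holds there and evaluates every link, so $R_{\chi_x}=k$. In the same way, proposition \ref{kauffman} and lemma \ref{bmw} give $R_{\chi_K}=k$. This proves the assertions on $\RR$.

In case (1), let $\epsilon_x\in\RR$ be the idempotent of $R_{\chi_x}$. Then $\Sk(M)=\bigoplus_x\epsilon_x\Sk(M)$. The relation $P_x=0$ holds in $\epsilon_x\Sk(M)$, and $\RR$ acts on $\Sk_{x',x''}(M)$ through $\chi_x$. Therefore $\epsilon_x\Sk(M)\simeq\Sk_{x',x''}(M)$.

For (3), let $b=-1$. The Links--Gould polynomial is a Laurent polynomial in $a,c$. It is $1$ on the unknot and vanishes on split links (see \cite{MWLG}). So it is a nonzero linear form on $\RR$ killed by $\delta$. But $\delta$ acts invertibly on the span of the $\chi_x$, since $\delta_{ab}=\delta_{bc}=-1$ and $\delta_{ac}\neq0$.
\end{proof}

By lemma \ref{ring}, this proves the three theorems of the introduction.

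\subsection{Comparison with the traces of \cite{CM}}\label{compar}

In \cite{FUNAR,CM}, a Markov trace with parameters $(u,v)$ is a trace $t$ on the direct limit of the tower such that $t(gs_n)=u\,t(g)$ and $t(gs_n^{-1})=v\,t(g)$ for $g$ on $n$ strands.

\begin{coro}
Assume \eqref{G}, $uv\neq0$ and $u/v\notin\{a^2,b^2,c^2\}$. A nonzero Markov trace with parameters $(u,v)$ on the cubic Hecke algebras is a multiple of an Ocneanu trace or of a Kauffman trace. In particular, apart from the three Kauffman values of $(u,v)$, it exists if and only if
$$(u+ab\,v-a-b)(u+ac\,v-a-c)(u+bc\,v-b-c)=0.$$
\end{coro}
\begin{proof}
Choose $\rho$ with $\rho^2=v/u$. For the generators $\rho s_i$, the forms $t_n=(\rho u)^{1-n}t$ are a Markov trace in our sense. The eigenvalues $\rho a,\rho b,\rho c$ satisfy \eqref{G}, and none of them is $\pm1$. This trace is an eigenvector of $\delta$, so by theorem \ref{main} it is a multiple of a single character. The Ocneanu trace for the pair $x,x'$ exists exactly when $u+xx'v=x+x'$.
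\end{proof}

A product of three linear forms of this kind was obtained in \cite[\S7.2]{CM}, for Funar's quotient at cube roots of $1$. In case (1) of theorem \ref{main}, every Markov trace factors through the image of $H_n$ in the product of its three quadratic quotients. This image is the generic analogue of the ternary Hecke algebra of \cite{CM}.

\end{document}
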